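\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{\Large\bf Global noise-driven bifurcations and a Lyapunov functional for a nonlinear Fokker--Planck model of stochastic neural fields}
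\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The stationary patterns of a nonlinear Fokker--Planck model of noisy grid cells are studied for arbitrary even connectivity kernels. The local bifurcation theorem of Carrillo, Roux and Solem is extended to any number of critical Fourier modes. For convex rectifying modulation functions all bifurcation points are determined. In the absence of runaway excitation, each of them generates a branch that continues to vanishing noise, and there are at least as many patterns as unstable modes. A Lyapunov functional is then constructed from one-sided transport distances. It shows that all solutions approach the set of stationary states, and that stable patterns exist wherever the homogeneous state is linearly unstable. For short-range radial inhibitory kernels in dimension two or more, stable patterns are shown to appear before the first bifurcation.
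\end{abstract}

\section{Introduction}

This paper describes the global bifurcation diagram and the long-time behaviour of the partial differential equation
\begin{equation}\label{eq:pde}
\tau\partial_t\rho=-\partial_s\Big[\big(\Phi(W\ast\bar\rho+B)-s\big)\rho\Big]+\sigma\partial_s^2\rho,\qquad
\bar\rho(x,t)=\int_0^\infty s\rho(x,s,t)\diff s .
\end{equation}
The unknown $\rho(x,s,t)$ is the density of neurons with position $x\in\T^d=\R^d/(L\Z)^d$ and activity $s\ge0$. The data are a connectivity kernel $W$, a modulation function $\Phi$, a constant input $B$ and a noise strength $\sigma=1/\kappa$. The flux vanishes at $s=0$, and $\int_0^\infty\rho\diff s=L^{-d}$ for every $x$. We rescale time so that $\tau=1$. Grid cell networks are modelled by the four component version
\begin{equation}\label{eq:four}
\partial_t\rho^\beta=-\partial_s\Big[\Big(\Phi\Big(\frac14\sum_{\beta'=1}^4W(\cdot-r^{\beta'})\ast\bar\rho^{\beta'}+B\Big)-s\Big)\rho^\beta\Big]+\sigma\partial_s^2\rho^\beta ,\qquad \beta=1,\dots,4,
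\end{equation}
in which the shifts $r^\beta$ form two opposite pairs. The model was introduced in \cite{CHS} and derived from a particle system in \cite{CCS}. See \cite{CR} for a survey.

Equation \eqref{eq:pde} has one spatially homogeneous stationary state $\rho_\infty^\kappa$ for each $\kappa$. We call the other stationary states \emph{patterns}. Carrillo, Roux and Solem \cite{CRS} proved that a local curve of patterns bifurcates from $\rho^\kappa_\infty$ when
\begin{equation}\label{eq:crit}
\gamma(\kappa)\,\lambda_k=1 ,
\end{equation}
where $\lambda_k$ is a Fourier coefficient of $W$ and $\gamma(\kappa)$ is the gain defined in \eqref{eq:gain}. Their main theorem assumes that $W$ is even in each coordinate, that exactly one $k\in\N^d$ satisfies \eqref{eq:crit}, and that $\Phi''\ge0$ at the homogeneous input. They also treat multiplicities that can be removed by an isotropy subgroup. They ask whether $\rho_\infty^\kappa$ is asymptotically stable when all $\lambda_k\le0$. They also report numerical evidence of hysteresis, which they could not prove for lack of a variational structure.

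The same authors later proved well-posedness and local nonlinear stability results \cite{CRS2}. Branches of stationary states were computed numerically in \cite{CSV}, where it is again stressed that the model is not a gradient flow. For McKean--Vlasov equations of gradient type, bifurcation at eigenvalues of odd multiplicity and global alternatives are discussed in \cite{CGPS}; see also \cite{HL}. Degree theory was applied to deterministic neural fields in \cite{VF}. We are not aware of an earlier result on the continuation of the branches of \eqref{eq:pde}, or of a Lyapunov functional for it.

Main Theorem \ref{thm:main} contains the main theorem of \cite{CRS} and goes beyond it in three ways.
\begin{itemize}
\item It assumes only $W(-x)=W(x)$ and allows any number of critical modes. Convexity is replaced by the condition that $\gamma$ has no local extremum at the point considered.
\item For convex rectifiers it lists all bifurcation values in $(0,\infty)$, including one caused by the kink of $\Phi$. It shows that none of the branches is compact. In the absence of runaway excitation, they all continue to zero noise.
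\item Again in the absence of runaway excitation, but with no convexity, it gives one pattern for each unstable pair of modes $\pm k$.
\end{itemize}
Theorem \ref{thm:dyn} then relates this diagram to the evolution problem. In particular, it answers the stability question of \cite{CRS} for initial data of any size. Theorem \ref{thm:hyst} proves the bistability behind hysteresis.

The main new ingredient is the Lyapunov functional of Theorem \ref{thm:lyap}. It is not an entropy. At each $x$ we measure the one-sided transport distance from $\rho(x,\cdot,t)$ to the equilibrium with frozen input $a$, and we integrate over $a$. The construction borrows from Kruzhkov's entropies \cite{Kr} and their adaptation to families of steady states \cite{AP}. At zero noise it reduces formally to the energy of Cohen--Grossberg and Hopfield \cite{CG,Ho}. In control language, it shows that each local population has counterclockwise input-output dynamics, a notion due to Angeli \cite{An}.

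The other tools are classical. Passing to the highest harmonic to exclude compact branches is a familiar device under circular symmetry, cf.\ \cite{Da}. The count of patterns follows the idea of the $S^1$-index \cite{Be,FHR}. Convergence to a single state uses the \L ojasiewicz--Simon method \cite{Si}. The use of resonant triads to detect discontinuous transitions comes from \cite{CP,CGPS}.

Section \ref{sec:prelim} states the results. Section \ref{sec:bif} contains the bifurcation analysis, with examples showing that its hypotheses cannot be dropped. Section \ref{sec:lyap} constructs and applies the Lyapunov functional. Sections \ref{sec:four} and \ref{sec:hyst} treat \eqref{eq:four} and hysteresis, and Section \ref{sec:persp} lists what remains open.

\section{Preliminaries, main results, and consequences for stability}\label{sec:prelim}

We write $\N=\{0,1,\dots\}$, $\av f=L^{-d}\int_{\T^d}f$, $\av{f,g}=\av{fg}$ and $\|f\|_2^2=\av{f^2}$. It is convenient to use the unknowns
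\[
p=L^d\rho,\qquad m=L^d\bar\rho,\qquad u=Km+B,\qquad\text{where } Kh=L^{-d}\,W\ast h .
\]
Thus $p(x,\cdot)$ is a probability density with mean $m(x)$, and $u$ is the \emph{input}.

\subsection{The stationary problem}

For $a\in\R$, let $\nu_a$ be the probability density on $\R_+$ proportional to $\e^{-\kappa(s-\Phi(a))^2/2}$. Its mean is
\[
F_\kappa(a)=\frac1{\sqrt\kappa}M\big(\sqrt\kappa\,\Phi(a)\big),\qquad
M(z)=z+\frac{\e^{-z^2/2}}{\int_{-\infty}^z\e^{-y^2/2}\diff y}.
\]
We write $F$ when $\kappa$ is fixed. As in \cite{CRS}, one integration in $s$ shows that the stationary states are exactly the densities $p(x,\cdot)=\nu_{u(x)}$ with
\begin{equation}\label{eq:stat}
m=F_\kappa(Km+B).
\end{equation}
We denote by $u_\kappa$ and $m_\kappa$ the input and the mean of $\rho_\infty^\kappa$. The \emph{gain} is
\begin{equation}\label{eq:gain}
\gamma(\kappa)=F_\kappa'(u_\kappa)=\Phi'(u_\kappa)\,M'\big(\sqrt\kappa\,\Phi(u_\kappa)\big).
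\end{equation}
We call $\kappa^*$ a \emph{bifurcation value} if there are patterns at parameters $\kappa_n\to\kappa^*$ whose means converge to $m_{\kappa^*}$ in $L^2(\T^d)$.

\subsection{Fourier modes and invariant subspaces}

Let $W\in L^2(\T^d)$ be even, and set $\varpi(y)=\|W(\cdot+y)-W\|_2$. Then
\begin{equation}\label{eq:K}
\|Kh\|_\infty\le\|W\|_2\|h\|_2,\qquad |Kh(x)-Kh(y)|\le\varpi(x-y)\|h\|_2 .
\end{equation}
Hence $K$ is compact from $L^2(\T^d)$ to $C(\T^d)$. Solutions of \eqref{eq:stat} are continuous, and on them $L^2$ convergence is equivalent to uniform convergence. The operator $K$ is self-adjoint, with eigenvalues
\[
\lambda_k=\av{W,e_k},\qquad e_k(x)=\cos(2\pi k\cdot x/L),\qquad k\in\Z^d .
\]
Since $\lambda_k\to0$, we have $\Lambda:=\sup_k\lambda_k\ge0$. A mode $k$ is \emph{critical} at $\kappa$ if \eqref{eq:crit} holds. There are finitely many critical modes at each $\kappa$.

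For $k\ne0$, let $X_k$ be the closed span in $C(\T^d)$ of the functions $e_{nk}$, $n\in\N$. If $W$ is even in each coordinate and $k\in\N^d$, let $\omega_k$ be the normalised product of the $\cos(2\pi k_ix_i/L)$, as in \cite{CRS}. Then $K\omega_k=\lambda_k\omega_k$, and we let $X_k^S$ be the closed span of the $\omega_{(n_1k_1,\dots,n_dk_d)}$, $n\in\N^d$. All these spaces are invariant under $K$. They are closed algebras containing the constants, so they are also invariant under composition with continuous functions.

In the notation of \cite{CRS}, $\lambda_k=L^{-d/2}\tilde W(k)/\Theta(k)$ and $M'(z)=g(z/\sqrt2)$. Thus \eqref{eq:crit} is their bifurcation condition.

\subsection{Hypotheses and main theorem}

\begin{hyp}\label{as:1}
The kernel $W\in L^2(\T^d)$ is even, $\lambda_0<0$ and $B>0$. The function $\Phi:\R\to\R_+$ is continuous, non-decreasing, and $C^1$ on $\R\setminus\{0\}$.
\end{hyp}

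This assumption is in force throughout. We call $\Phi$ a \emph{convex rectifier} if, in addition, it is convex, vanishes on $\R_-$ and is positive on $(0,\infty)$. The main example is the ReLU function $\Phi(a)=a_+$. For a convex rectifier, $u_\kappa$ has the sign of $\kappa-\kappa_c$, where $\kappa_c=2\lambda_0^2/(\pi B^2)$, and we set
\[
\kappa_k=\inf\{\kappa>\kappa_c:\ \gamma(\kappa)\lambda_k>1\}\in[\kappa_c,+\infty].
\]

\begin{hyp}[No runaway excitation]\label{as:2}
The function $\Phi$ is Lipschitz with a constant $\ell>0$, and $\alpha\Lambda_+<1$, where
\[
\alpha=\limsup_{a\to+\infty}\frac{\Phi(a)}a,\qquad \Lambda_+=\sup\{\av{Kh,h}:\ h\ge0,\ \|h\|_2\le1\}.
\]
\end{hyp}

This is the copositivity condition known for threshold-linear networks \cite{HSS}. For Lipschitz $\Phi$, it holds for every kernel if $\Phi$ is bounded. It also holds whenever $W\le0$, as in the simulations of \cite{CRS}.

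Finally, it holds if $\ell\Lambda\le1$, because $\Lambda_+<\Lambda$ when $\Lambda>0$. Indeed, otherwise the supremum would be attained at a non-negative eigenfunction for $\Lambda$, whereas such eigenfunctions have mean zero.

\begin{maintheorem}\label{thm:main}
Let Assumption \ref{as:1} hold.
\begin{enumerate}
\item Let $u_{\kappa^*}\ne0$. If $\kappa^*$ is a bifurcation value, then some mode is critical at $\kappa^*$. Conversely, if some mode is critical and $\gamma$ has no local extremum at $\kappa^*$, then $\kappa^*$ is a bifurcation value.

\item Suppose that some mode is critical at $\kappa^*$, that $\Phi$ is $C^2$ near $u_{\kappa^*}$, and that $\gamma'(\kappa^*)\ne0$. The last condition holds whenever $\Phi''(u_{\kappa^*})\ge0$. Then there is a critical $k$ such that no $nk$ with $n\ge2$ is critical. For every such $k$, the stationary states near $(\bar\rho_\infty^{\kappa^*},\kappa^*)$ with $\bar\rho\in X_k$ are the homogeneous ones and those on a single $C^1$ curve $z\mapsto(\bar\rho_z,\kappa(z))$, with
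\[
\kappa(0)=\kappa^*,\qquad \bar\rho_z=\bar\rho_\infty^{\kappa(z)}+z\,e_k+o(z).
\]
If $W$ is even in each coordinate, the same conclusion holds with $(X_k^S,\omega_k)$ in place of $(X_k,e_k)$ for at least one critical $k\in\N^d$. If this is the only critical mode in $\N^d$, the curve is unique among all coordinate-wise even functions.

\item Let $\Phi$ be a convex rectifier. The bifurcation values are exactly the finite $\kappa_k$. For every $k$ with $\kappa_k<\infty$, consider the closure in $X_k\times(0,\infty)$ of the set of patterns $(\bar\rho,\kappa)$ with $\bar\rho\in X_k$. It has a non-compact connected component containing $(\bar\rho_\infty^{\kappa_k},\kappa_k)$. Under Assumption \ref{as:2}, $\bar\rho$ is bounded on this component, and its projection on the $\kappa$-axis contains $[\kappa_k,\infty)$ and is contained in $[\kappa_c,\infty)$.

\item Let Assumption \ref{as:2} hold, and let $u_\kappa\ne0$. Then \eqref{eq:pde} has at least
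\[
\tfrac12\,\#\{k\in\Z^d:\ \gamma(\kappa)\lambda_k>1\}
\]
patterns, no two of which are translates of each other.
\end{enumerate}
\end{maintheorem}

The main theorem of \cite{CRS} is the last sentence of (ii), in the case $\Phi''(u_{\kappa^*})\ge0$.

\subsection{Nonlinear stability}

Let $\Phi$ be Lipschitz. We consider non-negative initial data with mass $L^{-d}$ at each $x$ and with continuous mean. We require them to be continuous, $C^1$ in $s$, and to decay faster than any power of $s$ together with their $s$-derivative. By \cite[Theorem 1.5]{CRS2}, each such datum generates a unique global classical solution, and $\bar\rho$ is continuous in $(x,t)$ by construction. These are the \emph{solutions} below.

For probability densities $p,q$ on $\R_+$ with finite means $\bar p,\bar q$, let $T_p(s)=\int_s^\infty p$. We use the distances
\[
d_1(p,q)=\int_0^\infty|T_p-T_q|\diff s,\qquad \dist(\rho,\tilde\rho)=\sup_{x\in\T^d}d_1\big(p(x,\cdot),\tilde p(x,\cdot)\big).
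\]
The first is the $1$-Wasserstein distance. Let $G(a)=\int_0^aF$. A \emph{ground state} is a stationary state that minimises
\[
J(m)=\tfrac12\av{Km,m}-\av{G(Km+B)}
\]
among all stationary states.

\begin{theorem}\label{thm:dyn}
Let Assumptions \ref{as:1} and \ref{as:2} hold, and fix $\kappa>0$.
\begin{enumerate}
\item The stationary states form a compact set, and the distance from any solution to this set tends to zero as $t\to\infty$. If $\Phi$ is real analytic near the range of the input of one limit point, then the solution converges to that point.
\item Let $u_\kappa\neq0$. If $\gamma(\kappa)\Lambda<1$, then $\rho^\kappa_\infty$ is Lyapunov stable and attracts nearby solutions exponentially fast. If $\gamma(\kappa)\Lambda>1$, it is not Lyapunov stable.
\item The ground states form a non-empty, compact, Lyapunov stable set. If $u_\kappa\ne0$ and $\gamma(\kappa)\Lambda>1$, they are all patterns.
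\item If $\ell\Lambda\le1$, in particular if all $\lambda_k\le0$, then every solution converges to $\rho_\infty^\kappa$ exponentially fast.
\end{enumerate}
\end{theorem}

The stable half of (ii) is close to \cite[Theorem 1.6]{CRS2}, which uses a weighted $L^2$ norm and, for large couplings, coordinate-wise even kernels. For the ReLU function, $\ell=1$ and $\gamma(\kappa)\to1$ as $\kappa\to\infty$. In that case (ii) and (iv) show that $\rho^\kappa_\infty$ is globally asymptotically stable at every noise level if and only if $\Lambda\le1$.

\section{Bifurcation analysis}\label{sec:bif}

\subsection{The homogeneous state and its gain}

The following facts are essentially contained in \cite{CRS}. We give a short proof in our setting.

\begin{lemma}\label{lem:hom}
On $\R_+$ we have $z<M(z)\le z+\sqrt{2/\pi}$, $\,1-2/\pi\le M'<1$ and $M''>0$. The homogeneous state is unique, $u_\kappa<B$, and $\kappa\mapsto u_\kappa$ is continuous and strictly increasing. Moreover:
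\begin{enumerate}
\item If $\Phi$ is $C^2$ near $u_\kappa$, with $\Phi'(u_\kappa)>0$ and $\Phi''(u_\kappa)\ge0$, then $\gamma'(\kappa)>0$.
\item If $\Phi$ is a convex rectifier, then $\gamma=0$ on $(0,\kappa_c)$, and $\gamma$ is positive, continuous, bounded and strictly increasing on $(\kappa_c,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positive function $r=M-z$ satisfies $r'=-rM$ and $r(0)=\sqrt{2/\pi}$. Hence $M'=1-rM<1$ and $M''=ry$, where $y=M^2-M'$. Also $M'>0$, since it is the variance of a truncated Gaussian. Now $y(0)=4/\pi-1>0$ and $y'=2MM'-ry\ge-ry$, so $y>0$. This proves the claims on $M$.

With $z=\sqrt\kappa\,\Phi(a)$, we have $\partial_\kappa F_\kappa(a)=\frac12\kappa^{-3/2}(zM'(z)-M(z))<0$. The homogeneous input solves $a-\lambda_0F_\kappa(a)=B$. The left side is an increasing bijection of $\R$ in $a$, and is strictly decreasing in $\kappa$. This gives the claims on $u_\kappa$. For a convex rectifier, $F_\kappa(0)=\sqrt{2/(\pi\kappa)}$, so $u_{\kappa_c}=0$. Statements (i) and (ii) now follow from \eqref{eq:gain}, because $\Phi'(u_\kappa)>0$ implies $\Phi(u_\kappa)>0$.
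\end{proof}

\subsection{Two a priori estimates}

\begin{lemma}\label{lem:sector}
Suppose that $F$ is $\Gamma$-Lipschitz on an interval $I\ni u_\kappa$, with $\Gamma\Lambda<1$. If $u=Km+B$ takes its values in $I$, then
\[
\|m-m_\kappa\|_2\le C\|m-F(u)\|_2 .
\]
In particular, no pattern has its input in $I$. For $m\in X_k$, one may replace $\Lambda$ by $\sup_n\lambda_{nk}$.
\end{lemma}

\begin{proof}
Put $f=F(u)-m_\kappa$ and $r=m-F(u)$, so that $u-u_\kappa=K(f+r)$. Since $F$ is non-decreasing, $f^2\le\Gamma f\,(u-u_\kappa)$. Therefore $\|f\|_2^2\le\Gamma\Lambda\|f\|_2^2+\Gamma\|W\|_2\|f\|_2\|r\|_2$. This gives $\|f\|_2\le C\|r\|_2$, and $m-m_\kappa=f+r$.
\end{proof}

Under Assumption \ref{as:2}, we fix $\alpha_1>\alpha$ with $\alpha_1\Lambda_+<1$. By Lemma \ref{lem:hom}, for each $\kappa_0>0$ there is a constant $C$ such that
\begin{equation}\label{eq:growth}
0<F_\kappa(a)\le\alpha_1a_++C\qquad\text{for all } a\in\R,\ \kappa\ge\kappa_0 .
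\end{equation}

\begin{lemma}\label{lem:apriori}
Let Assumption \ref{as:2} hold. For each $\kappa_0>0$, the solutions of \eqref{eq:stat} with $\kappa\ge\kappa_0$ are uniformly bounded. If $\Phi$ is a convex rectifier, there is no pattern for $\kappa\le\kappa_c$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, $m^2\le\alpha_1u_+m+Cm$, and $m\le C$ where $u\le0$. Thus $m^2\le\alpha_1um+C|u|+Cm$, and
\[
\|m\|_2^2\le\alpha_1\Lambda_+\|m\|_2^2+C(1+\|m\|_2).
\]
This bounds $\|m\|_2$, then $\|u\|_\infty$ by \eqref{eq:K}, and then $\|m\|_\infty$.

For a convex rectifier we have $\Phi(a)\le\alpha a_+$. So $f=m-F(0)$ satisfies $0\le f\le\alpha u_+$, and hence $f^2\le\alpha fu$. If $\kappa\le\kappa_c$, then $B+\lambda_0F(0)\le0$, that is, $u\le Kf$. It follows that $\|f\|_2^2\le\alpha\Lambda_+\|f\|_2^2$, so $f=0$.
\end{proof}

\subsection{Local and global branches}

With $h=m-m_\kappa$, equation \eqref{eq:stat} becomes
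\[
\cH(h,\kappa):=h-F_\kappa(u_\kappa+Kh)+F_\kappa(u_\kappa)=0 .
\]
Patterns correspond to zeros with $h\ne0$. The map $\cH$ is a completely continuous perturbation of the identity on $C(\T^d)$, on $X_k$, and on $X_k^S$ when this space is defined. If $\Phi$ is $C^j$ near $u_\kappa$, $j=1,2$, then $\cH$ is $C^j$ near $(0,\kappa)$ and
\[
\partial_h\cH(0,\kappa)=I-\gamma(\kappa)K .
\]
When this operator is invertible on $X_k$, the Leray--Schauder index of $h=0$ in $X_k$ is
\begin{equation}\label{eq:index}
(-1)^{\#\{n\ge1\,:\ \gamma(\kappa)\lambda_{nk}>1\}} .
\end{equation}

\begin{proof}[Proof of Main Theorem \ref{thm:main} \textup{(i)}]
If no mode is critical, the implicit function theorem excludes bifurcation. Otherwise, take a critical $k$ of maximal length. It is non-zero because $\lambda_0<0$. For $n\ge2$ and $\kappa$ near $\kappa^*$, the numbers $1-\gamma(\kappa)\lambda_{nk}$ are non-zero and keep their signs. If $\kappa^*$ is not a local extremum, there are $\kappa_\pm$ arbitrarily close to it with $\gamma(\kappa_-)\lambda_k<1<\gamma(\kappa_+)\lambda_k$. By \eqref{eq:index}, the indices at $\kappa_-$ and $\kappa_+$ differ. By homotopy invariance of the degree, $\kappa^*$ is a bifurcation value.
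\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:main} \textup{(ii)}]
Criticality forces $\Phi'(u_{\kappa^*})>0$, so Lemma \ref{lem:hom} gives the claim about $\gamma'$. A critical mode of maximal length has no critical proper multiple. For any critical $k$ with this property, the kernel of $\partial_h\cH(0,\kappa^*)$ in $X_k$ is spanned by $e_k$. The range has codimension one and is orthogonal to $e_k$. Since
\[
\partial_\kappa\partial_h\cH(0,\kappa^*)e_k=-\gamma'(\kappa^*)\lambda_ke_k\ne0,
\]
Theorem \ref{thm:CR} applies in $X_k$ and gives the curve, after rescaling $z$.

Now let $W$ be even in each coordinate. Order $\N^d$ by declaring $k\preceq l$ when $l=(n_1k_1,\dots,n_dk_d)$ for some $n\in\N^d$. The finite set of critical modes in $\N^d$ has a maximal element $k$. The kernel in $X_k^S$ is then spanned by $\omega_k$, and the same argument applies. If $k$ is the only critical mode in $\N^d$, it applies in $X^S_{(1,\dots,1)}$, the space of all continuous coordinate-wise even functions.
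\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:main} \textup{(iii)}]
By Lemma \ref{lem:hom}, only finitely many $\kappa_l$ are finite. For $\kappa\ne\kappa_c$, the mode $l$ is critical exactly when $\kappa=\kappa_l$, and $\gamma(\kappa)\lambda_l>1$ exactly when $\kappa>\kappa_l$.

\emph{Step 1: there are no other bifurcation values.} For $\kappa\ne\kappa_c$ this follows from (i). Suppose that no $\kappa_l$ equals $\kappa_c$. Since $\gamma$ is strictly increasing, $\gamma(\kappa_c^+)\lambda_l<1$ for all $l$, and hence $\gamma(\kappa_c^+)\Lambda<1$. The Lipschitz constant of $F_\kappa$ on $[-\delta,\delta]$ is $\Phi'(\delta)M'(\sqrt\kappa\,\Phi(\delta))$. It tends to $\gamma(\kappa_c^+)$ as $\delta\to0$, uniformly for $\kappa$ near $\kappa_c$. By Lemma \ref{lem:sector}, $\kappa_c$ is not a bifurcation value.

Let $\Sigma_k$ be the closure of the set of zeros $(h,\kappa)$ with $h\in X_k\setminus\{0\}$. The same argument, carried out in $X_k$, shows that
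\begin{equation}\label{eq:ray}
(0,\kappa)\in\Sigma_k\quad\Longrightarrow\quad\kappa=\kappa_{nk}\ \text{ for some } n\ge1 .
\end{equation}

\emph{Step 2: no branch is compact.} Let $\kappa_k<\infty$, and let $\mathcal C$ be the component of $(0,\kappa_k)$ in $\Sigma_k\cup\{(0,\kappa_k)\}$. Suppose that $\mathcal C$ is compact. Let $N$ be the largest integer with $(0,\kappa_{Nk})\in\mathcal C$, and put $j=Nk$. By maximality, $\kappa_{nj}\ne\kappa_j$ for all $n\ge2$. Hence the index \eqref{eq:index} in $X_j$ changes sign across $\kappa_j$.

We apply Theorem \ref{thm:Rab} in $X_j$. That theorem needs no differentiability at $\kappa_j$, so the case $\kappa_j=\kappa_c$ is included. The component of $(0,\kappa_j)$ in $\Sigma_j\subset\Sigma_k$ is a closed subset of $\mathcal C$, and is therefore compact. So it contains a second trivial point. By \eqref{eq:ray}, that point is $(0,\kappa_{nj})$ with $n\ge2$, contrary to the choice of $N$.

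Thus $\mathcal C$ is not compact. In particular it is not a single point, so $(0,\kappa_k)\in\Sigma_k$ and $\kappa_k$ is a bifurcation value.

\emph{Step 3: continuation to zero noise.} Under Assumption \ref{as:2}, Lemma \ref{lem:apriori} shows that $\kappa\ge\kappa_c$ and that $h$ is bounded on $\mathcal C$. If $\kappa$ were also bounded, $\mathcal C$ would be compact by complete continuity. So the projection of $\mathcal C$ is an unbounded interval containing $\kappa_k$.
\end{proof}

Part (iv) is proved in Section \ref{sec:count}.

\subsection{Necessity of the hypotheses}

In the following examples $d=1$ and $L=2\pi$. For $W=\lambda_0+2\lambda\cos x$, the input of a pattern is, up to translation, $u=c+z\cos x$ with $z>0$. After an integration by parts, the equation $u=KF(u)+B$ reads
\begin{equation}\label{eq:ring}
c=B+\lambda_0\av{F(u)},\qquad 1=2\lambda\av{F'(u)\sin^2x}.
\end{equation}

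\begin{example}[Condition \eqref{eq:crit} alone is not sufficient]
Fix $\kappa^*>\kappa_c$. Start from the ReLU function, and modify it smoothly near $u_*=u_{\kappa^*}>0$, keeping it increasing and keeping $\Phi(u_*)$ and $\Phi'(u_*)$ fixed. The second and third derivatives at $u_*$ can be chosen freely.

Since $\partial_\kappa u_\kappa>0$, the number $\gamma'(\kappa^*)$ is an affine function of $\Phi''(u_*)$ with positive slope. Choose $\Phi''(u_*)$ so that it vanishes. Likewise, $\gamma''(\kappa^*)$ and $F'''(u_*)$ are affine in $\Phi'''(u_*)$ with positive slopes. Choose $\Phi'''(u_*)$ so that both are negative, and let $\lambda=1/\gamma(\kappa^*)$.

For patterns approaching the homogeneous state at $\kappa^*$, the first equation in \eqref{eq:ring} gives $c-u_\kappa=\frac{\lambda_0F''}{4(1-\lambda_0F')}z^2+o(z^2)$, with derivatives taken at $(u_*,\kappa^*)$. The second then gives
\[
1=\lambda\gamma(\kappa)+\lambda z^2\Big(\frac{F'''}8+\frac{\lambda_0(F'')^2}{4(1-\lambda_0F')}+o(1)\Big)<1 .
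\]
So $\kappa^*$ is not a bifurcation value, although the mode $1$ is critical.
\end{example}

\begin{example}[Evenness is needed]
Take the ReLU function, $\kappa^*>\kappa_c$, $\lambda=1/\gamma(\kappa^*)$ and $W=\lambda_0+2\lambda\cos x+\sin2x$. Any stationary state satisfies
\[
0=\av{F(u)u'}=\av{m,(Km)'}=2\,|\av{m\,\e^{-2\ii x}}|^2 .
\]
Hence $u=c+z\cos x$ up to translation, and $\av{F(u)\cos2x}=0$. Near the homogeneous state at $\kappa^*$, this average equals $(F''(u_{\kappa^*})/8+o(1))z^2$, and $F''(u_{\kappa^*})>0$. So $z=0$, and no pattern bifurcates.
\end{example}

\begin{example}[Assumption \ref{as:2} is needed]
Take the ReLU function, $W=-\frac12+2\lambda\cos x$ and $\kappa\ge\kappa_c$. Then $B+\lambda_0F(0)\ge0$, so \eqref{eq:ring} gives $c\ge-\frac12(c_++z)$, and hence $c\ge-z/2$. Thus $u>0$ and $F'(u)\ge1-2/\pi$ for $|x|<\pi/3$. For large $\lambda$, this contradicts the second equation in \eqref{eq:ring}. There is then no pattern for $\kappa\ge\kappa_c$, although $\gamma(\kappa)\lambda>1$ for all $\kappa>\kappa_c$.
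\end{example}

\section{A Lyapunov functional and its consequences}\label{sec:lyap}

In this section $\kappa$ is fixed and $\Phi$ is $\ell$-Lipschitz. Then $F$ is $\ell$-Lipschitz too. We write $\rho_\infty$ and $\gamma$ for $\rho^\kappa_\infty$ and $\gamma(\kappa)$.

\subsection{Construction of the functional}

The one-sided transport distance
\[
\Delta(p,q)=\int_0^\infty(T_p-T_q)_+\diff s
\]
satisfies the triangle inequality, and
\begin{equation}\label{eq:Delta}
\Delta(p,q)+\Delta(q,p)=d_1(p,q),\qquad \Delta(p,q)-\Delta(q,p)=\bar p-\bar q .
\end{equation}
For $a\ge b$ the ratio $\nu_a/\nu_b$ is non-decreasing in $s$, so $T_{\nu_a}\ge T_{\nu_b}$. Hence $\Delta(\nu_a,\nu_b)=(F(a)-F(b))_+$ for all $a,b$. The following standard contraction estimate is proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:contr}
Let the probability densities $p(t)$ solve $\partial_tp=-\partial_s[(\phi(t)-s)p]+\sigma\partial_s^2p$ classically, with zero flux at $s=0$. Let $q(t)$ solve the same problem with $\psi$ in place of $\phi$. If $\phi,\psi,\bar p,\bar q$ are continuous, then for $t\ge t_0$,
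\[
\Delta(p(t),q(t))\le\e^{-(t-t_0)}\Delta(p(t_0),q(t_0))+\int_{t_0}^t\e^{-(t-t')}\big(\phi(t')-\psi(t')\big)_+\diff t' .
\]
The same holds for $d_1$, with $|\phi-\psi|$ in the integral.
\end{lemma}

For two solutions of \eqref{eq:pde}, the lemma and \eqref{eq:K} give
\begin{equation}\label{eq:dep}
\dist(\rho(t),\tilde\rho(t))\le\e^{-(t-t_0)}\dist(\rho(t_0),\tilde\rho(t_0))+C\int_{t_0}^t\e^{-(t-t')}\|m(t')-\tilde m(t')\|_2\diff t' .
\end{equation}
Since $\|m-\tilde m\|_\infty\le\dist(\rho,\tilde\rho)$, Gronwall's lemma shows that the flow is Lipschitz for $\dist$ on bounded time intervals. Also, $(x,t)\mapsto p(x,\cdot,t)$ is continuous for $d_1$. This follows from Scheff\'e's lemma, because the tails and their integrals are continuous.

Fix $R>0$. For $|b|\le R$, define
\begin{equation}\label{eq:D}
D(p,b)=\int_b^R\Delta(p,\nu_a)\diff a+\int_{-R}^b\Delta(\nu_a,p)\diff a\ \ge0 .
\end{equation}
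This function is $2R$-Lipschitz in $p$, and $D(\nu_b,b)=0$. By \eqref{eq:Delta}, $\partial_bD(p,b)=F(b)-\bar p$. Therefore
\begin{equation}\label{eq:S}
S(p):=b\,\bar p-G(b)+D(p,b)\quad\text{does not depend on } b\in[-R,R].
\end{equation}
For states with $|u|\le R$, we set
\[
\cE(\rho)=\av{S(p)}-\tfrac12\av{Km,m}-B\av m,\qquad \cD(\rho)=\av{D(p,u)} .
\]
Both functionals are continuous for $\dist$. The choice $b=u(x)$ in \eqref{eq:S} gives
\begin{equation}\label{eq:EJD}
\cE(\rho)=J(m)+\cD(\rho).
\end{equation}
In particular, $\cE=J$ on stationary states, whatever the value of $R$.

\begin{theorem}\label{thm:lyap}
If a solution of \eqref{eq:pde} satisfies $|u|\le R$ on $\T^d\times[t_1,t_2]$, then
\begin{equation}\label{eq:lyap}
\cE(\rho(t_2))+\int_{t_1}^{t_2}\cD(\rho(t))\diff t\le\cE(\rho(t_1)).
\end{equation}
\end{theorem}

\begin{proof}
Let $[t,t+\delta]\subset[t_1,t_2]$, and put $b(x)=\frac12(u(x,t)+u(x,t+\delta))$. Since $K$ is self-adjoint, the increment of $\frac12\av{Km,m}+B\av m$ over this interval is exactly $\av{b,m(t+\delta)-m(t)}$. Using \eqref{eq:S} with this $b$ at both times, we get
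\[
\cE(\rho(t+\delta))-\cE(\rho(t))=\av{D(p(t+\delta),b)-D(p(t),b)} .
\]
Fix $x$, and let $\phi=\Phi(u(x,\cdot))$. Since $\Phi$ is non-decreasing,
\[
(\phi-\Phi(a))_+\le|\phi-\Phi(b)|\ \text{ for } a\ge b,\qquad(\Phi(a)-\phi)_+\le|\phi-\Phi(b)|\ \text{ for } a\le b .
\]
The density $\nu_a$ is a steady solution of the linear problem with drift $\Phi(a)$. Applying Lemma \ref{lem:contr} to each integrand in \eqref{eq:D} therefore yields
\[
D(p(t+\delta),b)\le\e^{-\delta}D(p(t),b)+2R\int_t^{t+\delta}|\phi(t')-\Phi(b)|\diff t' .
\]
By uniform continuity, the last term is $o(\delta)$ and $D(p(t),b)=D(p(t),u(t))+o(1)$ as $\delta\to0$, uniformly in $(x,t)$. Hence
\[
\cE(\rho(t+\delta))-\cE(\rho(t))\le-\delta\,\cD(\rho(t))+o(\delta).
\]
Sum over a uniform partition of $[t_1,t_2]$ and let $\delta\to0$.
\end{proof}

Thus $\cE$ is continuous and monotone along solutions, and its derivative is at most $-\cD$ almost everywhere. Monotonicity allows us to integrate the differential inequalities derived from this below.

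\subsection{Bounds and compactness}

For the rest of Section \ref{sec:lyap}, Assumption \ref{as:2} holds.

\begin{lemma}\label{lem:bound}
Every solution satisfies $\sup_{t\ge0}\|m(t)\|_\infty\le C(1+\|m(0)\|_\infty)$.
\end{lemma}

\begin{proof}
Fix $t_1>0$, and put $A_0=1+\|m(0)\|_\infty$ and $A=A_0+\sup_{[0,t_1]}\|m\|_2$. On $[0,t_1]$ we have $|u|\le CA$. Comparison with $\nu_0$ in Lemma \ref{lem:contr} then gives $m\le CA$. So we can take $R=CA$ larger than both $|u|$ and $m/\alpha_1$.

By \eqref{eq:growth}, $G(b)\le\alpha_1b^2/2+Cb$ for $b\ge0$. The choice $b=m/\alpha_1$ in \eqref{eq:S} gives
\[
\cE(\rho(t))\ge\tfrac12\big(\alpha_1^{-1}-\Lambda_+\big)\|m(t)\|_2^2-C\|m(t)\|_2 .
\]
The choice $b=0$ gives $\cE(\rho(0))\le CRA_0+CA_0^2\le CAA_0$. By \eqref{eq:lyap}, $A^2\le CAA_0$. Thus $A\le CA_0$, with $C$ independent of $t_1$.
\end{proof}

Let $w(x,t)=d_1(p(x,\cdot,t),\nu_{u(x,t)})$. Whenever we consider a family of solutions with uniformly bounded initial means, we fix $R$ so large that $|u|+w/\ell\le R$ for all of them at all times, and that $|u_\kappa|+1\le R$. This is possible by Lemma \ref{lem:bound}.

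For $a\ge u$, the triangle inequality gives $\Delta(p,\nu_a)\ge\Delta(p,\nu_u)-\ell(a-u)$. Similarly, $\Delta(\nu_a,p)\ge\Delta(\nu_u,p)-\ell(u-a)$ for $a\le u$. Integrating in $a$, we find $2\ell D(p,u)\ge\Delta(p,\nu_u)^2+\Delta(\nu_u,p)^2\ge w^2/2$. Consequently
\begin{equation}\label{eq:coerc}
\|m-F(u)\|_2^2\le\|w\|_2^2\le4\ell\,\cD(\rho).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $\rho_n$ be solutions with uniformly bounded initial means. Suppose that $t_n\to\infty$ and $\cE(\rho_n(t_n-1))-\cE(\rho_n(t_n))\to0$. Then a subsequence of $\rho_n(t_n)$ converges to a stationary state.
\end{lemma}

\begin{proof}
By \eqref{eq:lyap} and \eqref{eq:coerc}, there are $t_n'\in[t_n-1,t_n]$ with $w_n(t_n')\to0$ in $L^2$. Apply Lemma \ref{lem:contr} to $p_n(x,\cdot,\cdot)$ and $p_n(y,\cdot,\cdot)$, and use \eqref{eq:K}. This gives
\[
|w_n(x,t)-w_n(y,t)|\le C\e^{-t}+C\varpi(x-y).
\]
Hence $w_n(t_n')\to0$ uniformly. By compactness of $K$, a subsequence of $u_n(t_n')$ converges uniformly to some $u_*$. Along it, $p_n(x,\cdot,t_n')\to\nu_{u_*(x)}$ uniformly in $x$, so $u_*=KF(u_*)+B$. The limit is therefore stationary. By continuity of the flow, $\rho_n(t_n)$ has the same limit.
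\end{proof}

\begin{lemma}\label{lem:length}
For $t_2\ge t_1\ge0$,
\[
\|m(t_2)-m(t_1)\|_2\le C\,\cD(\rho(t_1))^{1/2}+C\int_{t_1}^{t_2}\cD(\rho(t))^{1/2}\diff t .
\]
\end{lemma}

\begin{proof}
Comparison with $\nu_{u(x,t_0)}$ in Lemma \ref{lem:contr} gives
\[
|m(x,t)-m(x,t_0)|\le2w(x,t_0)+\ell\int_{t_0}^t|u(x,t')-u(x,t_0)|\diff t' .
\]
By Gronwall's lemma and \eqref{eq:coerc}, $\|m(t)-m(t_0)\|_2\le C\cD(\rho(t_0))^{1/2}$ for $0\le t-t_0\le2$. In each interval $[t_1+i-1,t_1+i]\subset[t_1,t_2]$, choose a time at which $\cD^{1/2}$ is at most its integral over that interval. Together with $t_1$ and $t_2$, these times form a chain with gaps at most $2$. Summing along the chain proves the lemma.
\end{proof}

\subsection{Convergence and stability}

\begin{lemma}\label{lem:loj}
Let $m_*$ solve \eqref{eq:stat}, and let $\Phi$ be analytic near the range of $Km_*+B$. There is $\vartheta\in(0,\frac12]$ such that, for all $m$ in an $L^2$-ball around $m_*$,
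\[
|J(m)-J(m_*)|^{1-\vartheta}\le C\|m-F(Km+B)\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection on the Fourier modes $|k|\le n$, with $n$ so large that $\ell\|W-\Pi W\|_2\le\frac12$. Put $K'=K(I-\Pi)$. For $\xi$ in the range of $\Pi$, the map $m\mapsto F(K\xi+K'm+B)$ is a $\frac12$-contraction of both $L^2(\T^d)$ and $C(\T^d)$. Its fixed point $\hat m(\xi)$ equals $m_*$ at $\xi_*=\Pi m_*$. By the implicit function theorem in $C(\T^d)$, $\hat m$ is analytic near $\xi_*$. Define
\[
\hat J(\xi,m)=\tfrac12\av{K\xi,\xi}+\tfrac12\av{K'm,m}-\av{G(K\xi+K'm+B)},\qquad j(\xi)=\hat J(\xi,\hat m(\xi)).
\]
The $L^2$-gradient of $\hat J$ in $m$ is Lipschitz and vanishes at $\hat m(\xi)$. Hence $\nabla j(\xi)=K(\xi-\Pi\hat m(\xi))$.

Given $m$, let $\xi=\Pi m$ and $r=m-F(Km+B)$. Then $J(m)=\hat J(\xi,m)$ and $\|m-\hat m(\xi)\|_2\le2\|r\|_2$. It follows that $|J(m)-j(\xi)|\le C\|r\|_2^2$ and $|\nabla j(\xi)|\le C\|r\|_2$. We conclude with \L ojasiewicz's inequality $|j(\xi)-j(\xi_*)|^{1-\vartheta}\le C|\nabla j(\xi)|$, which holds near a critical point of an analytic function of finitely many variables.
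\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn} \textup{(i)}]
The stationary set is compact by Lemma \ref{lem:apriori} and \eqref{eq:K}. Along a solution, $\cE$ is bounded and decreases to a limit $E_\infty$. By Lemma \ref{lem:comp}, every sequence of times tending to infinity has a subsequence along which the solution converges to a stationary state. This proves the first claim. All limit points have energy $E_\infty$.

Now let $\rho(t_n)\to\rho_*$, where $\rho_*$ satisfies the analyticity hypothesis, and put $E=\cE-E_\infty\ge0$. As long as $m$ stays in the ball of Lemma \ref{lem:loj}, that lemma, \eqref{eq:EJD} and \eqref{eq:coerc} give $E^{1-\vartheta}\le C\cD^{1/2}$. Thus $-(E^\vartheta)'\ge c\,\cD^{1/2}$ almost everywhere on $\{E>0\}$, while $\cD=0$ once $E=0$. By Lemma \ref{lem:length},
\[
\|m(t)-m(t_n)\|_2\le C\cD(\rho(t_n))^{1/2}+CE(t_n)^\vartheta
\]
for $t\ge t_n$, up to the exit time from the ball. The right side tends to zero with $n$. So for large $n$ the solution never exits, and $m(t)\to m_*$ in $L^2$. By \eqref{eq:dep}, $\rho(t)\to\rho_*$.
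\end{proof}

We next expand the energy around $\rho_\infty$. With $h=m-m_\kappa$, the choice $b=u_\kappa$ in \eqref{eq:S} and the definition of $J$ give
\begin{align}
\cE(\rho)-\cE(\rho_\infty)&=\av{D(p,u_\kappa)}-\tfrac12\av{Kh,h},\label{eq:E1}\\
J(m)-J(m_\kappa)&=\tfrac12\av{Kh,h}-\Big\langle\int_0^{Kh}\big(F(u_\kappa+a)-m_\kappa\big)\diff a\Big\rangle.\label{eq:E2}
\end{align}
Moreover, for $|b|\le R$,
\begin{equation}\label{eq:E3}
D(p,u_\kappa)=D(p,b)+\int_{u_\kappa}^b(\bar p-F(a))\diff a .
\end{equation}
Suppose that $u_\kappa\ne0$ and $\gamma>0$, so that $F$ is invertible near $u_\kappa$. For small $h\in C(\T^d)$, let $\rho[h]$ be the initial datum with $p(x,\cdot)=\nu_{b(x)}$, where $b=F^{-1}(m_\kappa+h)$. Its mean is $m_\kappa+h$. By \eqref{eq:E1} and \eqref{eq:E3},
\begin{equation}\label{eq:V}
\cE(\rho[h])-\cE(\rho_\infty)=\av{V_\kappa(h)}-\tfrac12\av{Kh,h},
\end{equation}
where
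\[
V_\kappa(h)=\int_0^h\big(F_\kappa^{-1}(m_\kappa+y)-u_\kappa\big)\diff y=\frac{h^2}{2\gamma}+o(h^2).
\]

\begin{proof}[Proof of Theorem \ref{thm:dyn} \textup{(ii)}]
We fix $R$ for all data within distance $1$ of $\rho_\infty$, and now write $E=\cE(\rho)-\cE(\rho_\infty)$.

\emph{Stability.} Choose $\Gamma>0$ and $\delta\in(0,1)$ such that $\Gamma\Lambda<1$ and $F$ is $\Gamma$-Lipschitz on $I=[u_\kappa-\delta,u_\kappa+\delta]$. While $\dist(\rho,\rho_\infty)$ is small, $u$ takes its values in $I$ and $|h|\le\Gamma\delta$. Taking $b=u_\kappa+h/\Gamma$ in \eqref{eq:E3} gives $D(p,u_\kappa)\ge h^2/(2\Gamma)$. By \eqref{eq:E1},
\[
E\ge\tfrac12(\Gamma^{-1}-\Lambda)\|h\|_2^2 .
\]
On the other hand, \eqref{eq:EJD} and \eqref{eq:E2} give $E\le C\|h\|_2^2+\cD$. By Lemma \ref{lem:sector} and \eqref{eq:coerc}, this is at most $C\cD$. Hence $\|h(t)\|_2^2\le CE(0)\e^{-ct}$, and $E(0)\le C\dist(\rho(0),\rho_\infty)$. Inserting this in \eqref{eq:dep} and decreasing $c$, we obtain
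\[
\dist(\rho(t),\rho_\infty)\le C\dist(\rho(0),\rho_\infty)^{1/2}\,\e^{-ct}.
\]
For small data the solution therefore never leaves the neighbourhood, and the estimate holds for all $t$.

\emph{Instability.} Let $\gamma\lambda_k>1$, and start from $\rho[ze_k]$ with $z>0$ small. Put $y=-E$, which is non-decreasing. By \eqref{eq:V}, $y(0)\ge cz^2$. By \eqref{eq:EJD} and \eqref{eq:E2}, $\|h(0)\|_2^2+\cD(\rho(0))\le Cz^2\le Cy(0)$.

Suppose that the solution stays within distance $\varepsilon$ of $\rho_\infty$, and let $A=I-\gamma K$. As $\varepsilon\to0$,
\[
\|m-F(u)-Ah\|_2=o(1)\|h\|_2,\qquad J(m)-J(m_\kappa)=\tfrac12\av{Kh,Ah}+o(1)\|h\|_2^2 .
\]
The non-zero eigenvalues of $A$ are bounded away from zero, so $|\av{Kh,Ah}|\le C\|Ah\|_2^2$. With \eqref{eq:EJD} and \eqref{eq:coerc}, this gives
\[
y\le C_0\cD+\eta\|h\|_2^2,\qquad\text{where }\eta\to0\text{ as }\varepsilon\to0 .
\]
On any interval $[0,t]$ where $\eta\|h\|_2^2\le y/2$, we thus have $y\le2C_0\cD$. Since $y'\ge\cD$, it follows that $(\sqrt y)'\ge c\,\cD^{1/2}$ there. Lemma \ref{lem:length} then gives $\|h(t)\|_2^2\le C_1y(t)$, with $C_1$ independent of $\varepsilon$ and $z$.

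Fix $\varepsilon$ so that $\eta C_1\le1/4$. By continuity, $\eta\|h\|_2^2\le y/2$ holds for all times. Then $y'\ge y/(2C_0)$, so $y$ is unbounded, which is impossible. Hence the solution leaves the $\varepsilon$-neighbourhood, however small $z$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn} \textup{(iii)} and \textup{(iv)}]
The set $\mathcal M$ of ground states is non-empty and compact, since $J$ is continuous on the compact stationary set. Let $E_{\min}$ be the minimum. By (i), $\cE\ge E_{\min}$ along every solution.

Suppose that $\dist(\rho_n(0),\mathcal M)\to0$, but $\dist(\rho_n(t_n),\mathcal M)\ge\varepsilon>0$. Continuity of the flow forces $t_n\to\infty$. Moreover, $\cE(\rho_n(t))\to E_{\min}$ uniformly in $t$. By Lemma \ref{lem:comp}, a subsequence of $\rho_n(t_n)$ converges to a stationary state of energy $E_{\min}$, which is a contradiction. So $\mathcal M$ is stable. If $\gamma\lambda_k>1$, then \eqref{eq:V} gives $E_{\min}\le\cE(\rho[ze_k])<\cE(\rho_\infty)$ for small $z>0$. This proves (iii).

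Now let $\ell\Lambda\le1$. Since $M'<1$, on every bounded interval $F$ is $\Gamma$-Lipschitz for some $\Gamma\in(0,\ell)$, and then $\Gamma\Lambda<1$. By Lemma \ref{lem:sector}, $\rho_\infty$ is the only stationary state. By (i), it attracts every solution. The stability argument above used only such a Lipschitz bound, so the convergence is exponential.
\end{proof}

\subsection{The number of patterns}\label{sec:count}

\begin{proof}[Proof of Main Theorem \ref{thm:main} \textup{(iv)}]
Fix $k\in\Z^d$ with coprime entries, and let $\theta=2\pi k\cdot x/L$ modulo $2\pi$. Let $n_1<\dots<n_N$ be the positive integers with $\gamma\lambda_{n_ik}>1$, and assume $N\ge1$. We claim that the stationary states which depend on $x$ only through $\theta$, and have energy below $\cE(\rho_\infty)$, form at least $N$ translation orbits. Such states are patterns with Fourier support in $\Z k$. Different lines $\Z k$ therefore give different orbits, and summing over lines proves (iv).

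For $\zeta$ on a small sphere $\mathbb S\subset\mathbb C^N$ centred at $0$, let $\rho_\zeta$ be the solution starting from $\rho[\operatorname{Re}\sum_i\zeta_i\e^{\ii n_i\theta}]$. By \eqref{eq:V}, its energy is below $\cE(\rho_\infty)$. By uniqueness, it depends on $x$ only through $\theta$, and the shift $\theta\mapsto\theta+a$ corresponds to $\zeta_i\mapsto\e^{\ii n_ia}\zeta_i$.

Suppose that there are only $r<N$ orbits $O_1,\dots,O_r$, with energies $E_1\le\dots\le E_r$. They are disjoint compact sets. By Theorem \ref{thm:dyn} (i) and continuity in time, each $\rho_\zeta$ approaches exactly one of them. Choose integers $q_j\ge1$ and disjoint open neighbourhoods $U_j$ of $O_j$ such that $c_j(\rho)=\av{m\,\e^{-\ii q_j\theta}}$ does not vanish on $U_j$.

Starting from $Z_r=\mathbb S$, we construct compact sets $Z_r\supset\dots\supset Z_0$ such that $\rho_\zeta$ approaches one of $O_1,\dots,O_j$ whenever $\zeta\in Z_j$. Given $Z_j$, the set
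\[
Y_j=\{\zeta\in Z_j:\ \cE(\rho_\zeta(t))\ge E_j\text{ for all }t\ge0\}
\]
is compact. On it, $\cE(\rho_\zeta(t))$ decreases to $E_j$, uniformly by Dini's theorem. By Lemma \ref{lem:comp}, there is $t_j$ such that $\rho_\zeta(t)\in U_1\cup\dots\cup U_r$ for all $\zeta\in Y_j$ and $t\ge t_j$.

If $\zeta\in Z_j$ and $\rho_\zeta$ approaches $O_j$, then $\zeta\in Y_j$. By connectedness of the trajectory, $\rho_\zeta(t_j)\in U_j$. So we can define
\[
f_j(\zeta)=c_j(\rho_\zeta(t_j))\quad\text{for }\zeta\in\mathbb S,\qquad Z_{j-1}=Z_j\cap\{f_j=0\}.
\]
At the end $Z_0$ is empty. Thus the continuous map $f=(f_1,\dots,f_r):\mathbb S\to\mathbb C^r$ has no zero. The shift by $a$ multiplies $f_j$ by $\e^{\ii q_ja}$. This contradicts Theorem \ref{thm:BU}.
\end{proof}

\section{The four component model}\label{sec:four}

All components of \eqref{eq:four} have the same drift, so they coincide in a stationary state. The stationary problem is then \eqref{eq:stat} for the even kernel $W^\sharp=\frac14\sum_\beta W(\cdot-r^\beta)$, whose eigenvalues are
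\[
\lambda_k^\sharp=\frac{\lambda_k}4\sum_{\beta=1}^4\cos\big(2\pi k\cdot r^\beta/L\big).
\]
Hence all of Main Theorem \ref{thm:main} holds for \eqref{eq:four}, with $W^\sharp$ in place of $W$.

Now let $\Phi$ be Lipschitz, and consider a classical solution of \eqref{eq:four} with bounded continuous means. Lemma \ref{lem:contr} gives $\dist(\rho^\beta(t),\rho^1(t))\le C\e^{-t}$. So $\rho^1$ solves \eqref{eq:pde} with kernel $W^\sharp$, up to an error $O(\e^{-t})$ in the drift. In the proof of Theorem \ref{thm:lyap}, this error adds $CR\e^{-t_1}$ to the right side of \eqref{eq:lyap}. Thus $\int_0^\infty\cD(\rho^1)\diff t<\infty$, which provides the times $t_n'$ in the proof of Lemma \ref{lem:comp}. In the rest of that proof, the error contributes only terms of order $(1+t)\e^{-t}$. The solution therefore approaches the set of stationary states.

\section{Patterns and hysteresis in two or more dimensions}\label{sec:hyst}

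In this section $d\ge2$, and $\Phi$ is a Lipschitz convex rectifier of class $C^2$ on $(0,\infty)$. We fix $B$ and $\lambda_0$. These data determine $\kappa_c$, $u_\kappa$, $\gamma$ and $V_\kappa$.

\begin{theorem}\label{thm:hyst}
For each $\bar\kappa>\kappa_c$ there is $\delta\in(0,\bar\kappa-\kappa_c)$ with the following property. Let $W$ have mean $\lambda_0$ and satisfy Assumptions \ref{as:1} and \ref{as:2}, with $\gamma(\bar\kappa)\Lambda\le1$. Suppose that there are linearly independent $k_1,k_2\in\Z^d$ such that
\[
\gamma(\bar\kappa)\lambda_k>1-\delta\qquad\text{for } k\in\{k_1,\ k_2,\ k_1+k_2\}.
\]
Then there is no bifurcation value below $\bar\kappa$. Nevertheless, for every $\kappa\in(\bar\kappa-\delta,\bar\kappa)$, the exponentially stable state $\rho_\infty^\kappa$ coexists with a compact Lyapunov stable set of patterns of lower energy.
\end{theorem}

\begin{proof}
Since $\gamma$ is strictly increasing on $(\kappa_c,\infty)$, we have $\gamma(\kappa)\Lambda<1$ for $\kappa_c<\kappa<\bar\kappa$. Main Theorem \ref{thm:main} (iii) and Theorem \ref{thm:dyn} (ii) give the claims on bifurcation values and on $\rho_\infty^\kappa$.

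Let $h=z(e_{k_1}+e_{k_2}+e_{k_1+k_2})$. The pair $(2\pi k_1\cdot x/L,\,2\pi k_2\cdot x/L)$ is uniformly distributed on $(\R/2\pi\Z)^2$. So $\av{V_\kappa(h)}$ does not depend on $k_1$ and $k_2$, and we have $\av{h^2}=\frac32z^2$ and $\av{h^3}=\frac32z^3$. At $\kappa=\bar\kappa$, Taylor expansion gives
\[
\av{V_{\bar\kappa}(h)}=\frac{3z^2}{4\gamma(\bar\kappa)}-\frac{F_{\bar\kappa}''(u_{\bar\kappa})}{4\gamma(\bar\kappa)^3}\,z^3+o(z^3).
\]
Here $F''_{\bar\kappa}=\Phi''M'+\sqrt{\bar\kappa}\,(\Phi')^2M''>0$. We can therefore fix a small $z>0$ with $\av{V_{\bar\kappa}(h)}<3z^2/(4\gamma(\bar\kappa))$. By continuity in $\kappa$, there is $\delta>0$ such that, for $|\kappa-\bar\kappa|<\delta$,
\[
\av{V_\kappa(h)}<\frac{3z^2(1-\delta)}{4\gamma(\bar\kappa)}<\frac{z^2}4\big(\lambda_{k_1}+\lambda_{k_2}+\lambda_{k_1+k_2}\big)=\tfrac12\av{Kh,h}.
\]
By \eqref{eq:V}, $E_{\min}\le\cE(\rho[h])<\cE(\rho_\infty^\kappa)$. The ground states are thus patterns, and they form a stable set by Theorem \ref{thm:dyn} (iii).
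\end{proof}

In this situation the transition is discontinuous. Indeed, the infimum of the parameters $\kappa$ with a patterned ground state lies in $[\kappa_c,\bar\kappa-\delta]$. It is not a bifurcation value, so near it all patterns stay at a positive distance from the homogeneous state.

\begin{corollary}
Let $\Psi\le0$ be a bounded, compactly supported radial function on $\R^d$ with integral $\lambda_0$, and let $\hat\Psi(\xi)=\int\Psi(x)\cos(\xi\cdot x)\diff x$. Suppose that $\gamma(\bar\kappa)\max\hat\Psi=1$ for some $\bar\kappa>\kappa_c$. Let $W$ be the periodisation of $L^d\varepsilon^{-d}\Psi(x/\varepsilon)$. Then the conclusions of Theorem \ref{thm:hyst} hold for all small $\varepsilon$, with $\delta$ independent of $\varepsilon$.
\end{corollary}

\begin{proof}
We have $\Lambda_+=0$ and $\lambda_k=\hat\Psi(2\pi\varepsilon k/L)$. The radial function $\hat\Psi$ attains its positive maximum on a sphere of positive radius. This sphere contains linearly independent vectors $\xi_1,\xi_2$ together with their sum. For small $\varepsilon$, the lattice $(2\pi\varepsilon/L)\Z^d$ approximates $\xi_1$ and $\xi_2$ as closely as Theorem \ref{thm:hyst} requires.
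\end{proof}

\section{Perspectives}\label{sec:persp}

Three questions are not settled here. First, when $\Phi$ is not analytic, we prove convergence to the set of stationary states, but in general not to a single one. This concerns in particular ReLU patterns whose input changes sign. Second, we do not identify the geometry of the stable patterns. The triad in Theorem \ref{thm:hyst} and the simulations of \cite{CHS,CRS} suggest hexagons, but we do not prove this, and we have not checked the hypothesis of that theorem for the parameters of those simulations. Third, at a local extremum of $\gamma$ we show that \eqref{eq:crit} does not imply bifurcation, but we give no complete criterion there.

The functional \eqref{eq:D} uses only three properties: the local dynamics preserves order and contracts $d_1$, the function $\Phi$ is monotone, and $K$ is symmetric. It may therefore be useful for other mean-field models with no known gradient structure.

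\begin{thebibliography}{99}\small
\bibitem{An} D.~Angeli, Systems with counterclockwise input-output dynamics, \emph{IEEE Trans. Automat. Control} 51 (2006).
\bibitem{AP} E.~Audusse, B.~Perthame, Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies, \emph{Proc. Roy. Soc. Edinburgh A} 135 (2005).
\bibitem{Be} V.~Benci, A geometrical index for the group $S^1$ and some applications to the study of periodic solutions of ordinary differential equations, \emph{Comm. Pure Appl. Math.} 34 (1981).
\bibitem{CCS} J.~A. Carrillo, A.~Clini, S.~Solem, The mean field limit of stochastic differential equation systems modelling grid cells, arXiv:2112.06213.
\bibitem{CGPS} J.~A. Carrillo, R.~S. Gvalani, G.~A. Pavliotis, A.~Schlichting, Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus, \emph{Arch. Ration. Mech. Anal.} 235 (2020).
\bibitem{CHS} J.~A. Carrillo, H.~Holden, S.~Solem, Noise-driven bifurcations in a neural field system modelling networks of grid cells, \emph{J. Math. Biol.} 85 (2022).
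\bibitem{CR} J.~A. Carrillo, P.~Roux, Nonlinear partial differential equations in neuroscience: from modelling to mathematical theory, arXiv:2501.06015.
\bibitem{CRS} J.~A. Carrillo, P.~Roux, S.~Solem, Noise-driven bifurcations in a nonlinear Fokker--Planck system describing stochastic neural fields, \emph{Physica D} 449 (2023), 133736; arXiv:2205.11968.
\bibitem{CRS2} J.~A. Carrillo, P.~Roux, S.~Solem, Well-posedness and stability of a stochastic neural field in the form of a partial differential equation, \emph{J. Math. Pures Appl.} (2025); theorem numbers refer to arXiv:2307.08077.
\bibitem{CSV} J.~A. Carrillo, Y.~Salmaniw, A.~L. Villares, Numerical stationary states for nonlocal Fokker--Planck equations via fixed points of consistency maps, arXiv:2602.05632.
\bibitem{CP} L.~Chayes, V.~Panferov, The McKean--Vlasov equation in finite volume, \emph{J. Stat. Phys.} 138 (2010).
\bibitem{CG} M.~A. Cohen, S.~Grossberg, Absolute stability of global pattern formation and parallel memory storage by competitive neural networks, \emph{IEEE Trans. Systems Man Cybernet.} 13 (1983).
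\bibitem{Da} E.~N. Dancer, Global breaking of symmetry of positive solutions on two-dimensional annuli, \emph{Differential Integral Equations} 5 (1992).
\bibitem{FHR} E.~R. Fadell, S.~Y. Husseini, P.~H. Rabinowitz, Borsuk--Ulam theorems for arbitrary $S^1$ actions and applications, \emph{Trans. Amer. Math. Soc.} 274 (1982), 345--360.
\bibitem{HSS} R.~H.~R. Hahnloser, H.~S. Seung, J.-J. Slotine, Permitted and forbidden sets in symmetric threshold-linear networks, \emph{Neural Comput.} 15 (2003).
\bibitem{Ho} J.~J. Hopfield, Neurons with graded response have collective computational properties like those of two-state neurons, \emph{Proc. Natl. Acad. Sci. USA} 81 (1984).
\bibitem{HL} J.~Hu, Z.~Liu, Continuity and discontinuity of McKean--Vlasov phase transitions via bifurcation theory, arXiv:2607.10723.
\bibitem{Ki} H.~Kielh\"ofer, \emph{Bifurcation Theory}, 2nd ed., Springer, 2012.
\bibitem{Kr} S.~N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR Sb.} 10 (1970).
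\bibitem{LS} V.~K. Le, K.~Schmitt, \emph{Global Bifurcation in Variational Inequalities}, Springer, 1997.
\bibitem{Ra} P.~H. Rabinowitz, Some global results for nonlinear eigenvalue problems, \emph{J. Funct. Anal.} 7 (1971).
\bibitem{Si} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983).
\bibitem{VF} R.~Veltz, O.~Faugeras, Local/global analysis of the stationary solutions of some neural field equations, \emph{SIAM J. Appl. Dyn. Syst.} 9 (2010).
\end{thebibliography}

\appendix

\section{Classical results from bifurcation theory and topology}

Let $Y$ be a real Banach space, and let $\cH:Y\times(0,\infty)\to Y$ be continuous with $\cH(0,\kappa)=0$ for all $\kappa$.

\begin{theorem}[Crandall--Rabinowitz; {\cite[Theorem I.5.1]{Ki}}]\label{thm:CR}
Let $\cH$ be $C^2$ near $(0,\kappa^*)$. Suppose that the kernel of $\partial_h\cH(0,\kappa^*)$ is spanned by $v\neq0$, and that its range is closed, has codimension one, and does not contain $\partial_\kappa\partial_h\cH(0,\kappa^*)v$. Then the zeros of $\cH$ near $(0,\kappa^*)$ are the trivial ones and those on a $C^1$ curve $(zv+o(z),\kappa(z))$ with $\kappa(0)=\kappa^*$.
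\end{theorem}

\begin{theorem}[Rabinowitz \cite{Ra}; for this form see {\cite[Chapter 2]{LS}}]\label{thm:Rab}
Suppose that $(h,\kappa)\mapsto h-\cH(h,\kappa)$ maps products of bounded sets and compact intervals to relatively compact sets. Let $\Sigma$ be the closure of the set of zeros with $h\ne0$, and let $0<a<\kappa^*<b$. Suppose that $(0,\kappa)\notin\Sigma$ for $\kappa\in[a,b]\setminus\{\kappa^*\}$, and that the Leray--Schauder indices of $h=0$ at $a$ and $b$ differ. Then $(0,\kappa^*)\in\Sigma$. Its component in $\Sigma$ is either non-compact or contains a point $(0,\kappa)$ with $\kappa\ne\kappa^*$.
\end{theorem}

\begin{theorem}[Borsuk--Ulam theorem for the circle; \cite{FHR}]\label{thm:BU}
Let $r<N$, and let $n_1,\dots,n_N,q_1,\dots,q_r$ be positive integers. Let $\mathbb S\subset\mathbb C^N$ be a sphere centred at $0$. If $f:\mathbb S\to\mathbb C^r$ is continuous and $f_j(\e^{\ii n_1a}\zeta_1,\dots,\e^{\ii n_Na}\zeta_N)=\e^{\ii q_ja}f_j(\zeta)$ for all $j$, $\zeta$ and $a\in\R$, then $f$ has a zero.
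\end{theorem}

\section{Proof of the contraction estimate}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:contr}]
Since $T_p=1-\int_0^sp$ and the flux vanishes at $s=0$, we have $\partial_tT_p=(s-\phi)\partial_sT_p+\sigma\partial_s^2T_p$. Hence $Z=T_p-T_q$ satisfies
\[
\partial_tZ=(s-\psi)\partial_sZ+\sigma\partial_s^2Z+(\phi-\psi)p,\qquad Z(0,t)=0 .
\]
Let $\eta$ be a smooth convex function with $\eta=0$ on $\R_-$ and $0\le\eta'\le1$. Then
\[
\partial_t\eta(Z)\le(s-\psi)\partial_s\eta(Z)+\sigma\partial_s^2\eta(Z)+(\phi-\psi)_+\,p .
\]
Let $\chi_n(s)=\chi(s/n)$, where $\chi$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Multiply by $\chi_n$ and integrate by parts. There are no boundary terms, because $\eta(Z)$ and $\partial_s\eta(Z)$ vanish at $s=0$. On a bounded time interval, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\int_0^\infty\chi_n\,\eta(Z)\diff s\le-\int_0^\infty\chi_n\,\eta(Z)\diff s+(\phi-\psi)_++C\int_n^\infty|Z|\diff s ,
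\]
with $C$ independent of $n$. Multiply by $\e^t$ and integrate in time. Since $\int_0^\infty|Z|\diff s\le\bar p+\bar q$, the last term disappears as $n\to\infty$ by dominated convergence. Letting $\eta$ increase to the positive part gives the estimate for $\Delta$. Adding the same estimate with $p$ and $q$ exchanged gives the one for $d_1$.
\end{proof}

\end{document}
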